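\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\DTC}{\mathrm{DTC}}
\newcommand{\dbar}{\overline{d_n}}

\title[Low-complexity Gibbs measures]{A short proof of the structure theorem for low-complexity Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B99, 82B20, 94A17}
\keywords{Gibbs measures, gradient complexity, dual total correlation, mixtures of product measures}

\begin{document}

\begin{abstract}
Let $\mu$ be the Gibbs measure of a bounded continuous potential on a product of bounded, complete, separable metric spaces. Suppose that the discrete gradient of the potential is nearly constant on each cell of a partition of small entropy. Austin proved that $\mu$ then has small dual total correlation, and that conditioning $\mu$ on a typical cell gives nearly a product measure.

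We prove this theorem, in the same generality and with the same constants, from one chain of elementary inequalities. The chain starts and ends at the Shannon entropy of the same finite-valued random variable, and the two quantities to be bounded appear as the slack in two of its links. The argument needs neither Gibbs' variational principle nor the integral formula for dual total correlation on which the original proof rests.
\end{abstract}

\maketitle

\section{Introduction}

For $1\le i\le n$, let $(K_i,d_{K_i})$ be a nonempty, complete, separable metric space of diameter at most one, carrying a Borel probability measure $\lambda_i$. Put $K:=\prod_i K_i$ and $\lambda:=\lambda_1\times\cdots\times\lambda_n$. A bounded continuous potential $f:K\to\bbR$ determines the Gibbs measure
\[
\mu(\rmd x):=\frac{\rme^{f(x)}\,\lambda(\rmd x)}{\int \rme^f\,\rmd\lambda}.
\]

Write $x^{i\to t}$ for the point $x$ with its $i^{\mathrm{th}}$ coordinate changed to $t$. Having fixed base points $\ast_i\in K_i$, define the \textbf{discrete gradient} of $f$ by
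\[
\nabla f(x,z):=\sum_{i=1}^n\big(f(x^{i\to z_i})-f(x^{i\to\ast_i})\big)\qquad(x,z\in K).
\]
For each $x$, the function $\nabla f(x,\cdot\,)$ has its own Gibbs measure
\begin{equation}\label{eq:xi}
\xi_x(\rmd z):=\rme^{\nabla f(x,z)-c(x)}\,\lambda(\rmd z),\qquad\text{where}\quad c(x):=\log\int \rme^{\nabla f(x,z)}\,\lambda(\rmd z).
\end{equation}
This is a product measure, denoted by $\xi_{\nabla f(x,\cdot)}$ in~\cite{Aus19}.

Three quantities measure how close $\mu$ is to a mixture of such products. The first is the Kullback--Leibler divergence $\rmD(\nu\,\|\,\xi):=\int\log(\rmd\nu/\rmd\xi)\,\rmd\nu$, taken to be $+\infty$ unless $\nu\ll\xi$. The second is the transportation distance $\dbar(\nu,\xi)$, the infimum of $\E\, d_n(V,V')$ over all couplings of $V\sim\nu$ and $V'\sim\xi$, where $d_n(x,y):=\frac1n\sum_i d_{K_i}(x_i,y_i)$.

The third is defined by quantization. A \textbf{grid} $\cQ$ is a partition of $K$ into the boxes $A_1\times\cdots\times A_n$ with $A_i\in\cQ_i$, where each $\cQ_i$ is a finite Borel partition of $K_i$. Given $X\sim\mu$, let $U_i$ be the cell of $\cQ_i$ containing $X_i$. We regard $U=(U_1,\dots,U_n)$ both as a tuple and as the box containing $X$. A subscript $-i$ means that the $i^{\mathrm{th}}$ entry of a tuple is omitted. The \textbf{dual total correlation} of $\mu$ is
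\begin{equation}\label{eq:DTC}
\DTC(\mu):=\sup_{\cQ}\Big[\rmH(U)-\sum_{i=1}^n\rmH(U_i\,|\,U_{-i})\Big],
\end{equation}
where $\rmH$ is Shannon entropy.

Throughout, $\cP$ is a finite or countable Borel partition of $K$ whose entropy $\rmH_\mu(\cP)$ is finite. We write $\mu_{|P}:=\mu(\,\cdot\,|\,P)$, omit cells of measure zero from all sums, and use $\|\cdot\|$ for the uniform norm. Here is the main theorem of~\cite{Aus19}.

\begin{thmA}[Austin]
Suppose that
\begin{equation}\label{eq:hyp}
\|\nabla f(x,\cdot\,)-\nabla f(y,\cdot\,)\|<\delta n
\end{equation}
for all $x$ and $y$ that share a cell of $\cP$. Then
\begin{enumerate}
\item[a)] $\DTC(\mu)<\rmH_\mu(\cP)+\delta n$,
\item[b)] $\displaystyle\sum_{P\in\cP}\mu(P)\int\rmD(\mu_{|P}\,\|\,\xi_y)\,\mu_{|P}(\rmd y)<\rmH_\mu(\cP)+\delta n$, and
\item[c)] $\displaystyle\sum_{P\in\cP}\mu(P)\int\dbar(\mu_{|P},\xi_y)\,\mu_{|P}(\rmd y)<\sqrt{\frac12\Big(\frac{\rmH_\mu(\cP)}{n}+\delta\Big)}$.
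\end{enumerate}
\end{thmA}

The purpose of this note is to give a simpler proof. It rests on the observation that~\eqref{eq:hyp} compares $\xi_x$ with $\xi_y$ on every set at once, up to a ratio of normalizing constants. The logarithm of that ratio averages to zero when $x$ and $y$ are drawn from the same distribution. So we may apply the comparison to the boxes of a grid and work with Shannon entropies of finite-valued random variables.

Section~\ref{sec:facts} recalls the textbook facts that we use. Section~\ref{sec:proof} proves Theorem A and then compares the argument with the original one.

\subsection*{Relation to previous works}

Chatterjee and Dembo~\cite{CD} introduced low gradient complexity as a condition for the mean-field approximation of partition functions. Eldan~\cite{Eld} used a diffusion to decompose Gibbs measures on $\{-1,1\}^n$ into near-products when the set of gradients has small Gaussian width, and Eldan and Gross~\cite{EG} described the components. Also on the cube, Augeri~\cite{Aug} proved a reverse logarithmic Sobolev inequality that amounts to a bound on $\DTC$ by a Rademacher width. El Alaoui and Montanari~\cite{EM} gave an elementary information-theoretic proof of a different decomposition theorem of Eldan, which controls covariance matrices. These results do not include Theorem A, and we know of no earlier proof of it other than Austin's.

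His proof is the closest precedent for ours. From it we take the identification of the factors of $\xi_x$ with conditional distributions of $\mu$, the use of Han's and Marton's inequalities, and the idea of bounding the quantities in (a) and (b) together. Our other devices are familiar in other settings. Drawing a second sample from a conditional distribution is the replica trick of Bayesian inference, the product of one-site conditionals is Besag's pseudolikelihood~\cite{Bes}, and two-stage coding is standard in data compression.

\section{Three standard facts}\label{sec:facts}

\subsection{Shannon entropy and Han's inequality}

Let $V$ be a finite-valued random variable and $W$ an arbitrary one. If $p_W$ is the conditional distribution of $V$ given $W$, then
\begin{equation}\label{eq:condent}
\rmH(V\,|\,W)=\E[-\log p_W(V)].
\end{equation}
Replacing $W$ with a function of $W$ cannot decrease this quantity. We also use the chain rule and the non-negativity of divergence; see~\cite[Chapter 2]{CT}. Han's inequality~\cite{Han} follows at once from these rules:
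\begin{equation}\label{eq:Han}
\sum_i\rmH(U_i\,|\,U_{-i})\le\sum_i\rmH(U_i\,|\,U_1,\dots,U_{i-1})=\rmH(U).
\end{equation}

\subsection{Divergence as a limit over grids}

For a grid $\cQ$, let
\[
\rmD_\cQ(\nu\,\|\,\xi):=\sum_{B\in\cQ}\nu(B)\log\frac{\nu(B)}{\xi(B)}\ \ge 0.
\]
We need only the easiest case of the classical approximation theorem for divergence~\cite[Chapter 2]{Pin}.

\begin{lem}\label{lem:limit}
There are grids $\cQ^1,\cQ^2,\dots$ such that $\rmD_{\cQ^k}(\nu\,\|\,\xi)\to\rmD(\nu\,\|\,\xi)$ whenever $\nu$ has a bounded density $h$ with respect to $\xi$.
\end{lem}

\begin{proof}
By separability there are successively finer grids that generate the Borel sets of $K$. We have $\rmD_{\cQ^k}(\nu\,\|\,\xi)=\int h_k\log h_k\,\rmd\xi$, where $h_k:=\E_\xi[h\,|\,\cQ^k]$. The bounded martingale $h_k$ converges to $h$ almost surely, so bounded convergence applies.
\end{proof}

\subsection{Marton's inequality}

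The next result~\cite{Mar86,Mar96} serves only to pass from (b) to (c). We recall Marton's proof for completeness.

\begin{prop}\label{prop:Marton}
If $\nu$ and $\xi=\xi_1\times\cdots\times\xi_n$ are Borel probability measures on $K$, then $\dbar(\nu,\xi)\le\sqrt{\rmD(\nu\,\|\,\xi)/(2n)}$.
\end{prop}

\begin{proof}
Generate $V\sim\nu$ and $V'\sim\xi$ one coordinate at a time. At step $i$, use the maximal coupling of $\xi_i$ with the conditional law $\nu_i$ of $V_i$ given $V_1,\dots,V_{i-1}$. By Pinsker's inequality, $V_i\ne V_i'$ with conditional probability at most $\sqrt{\rmD(\nu_i\,\|\,\xi_i)/2}$. Since the diameters are at most one, Jensen's inequality gives $\E\,d_n(V,V')\le\sqrt{\sum_i\E\,\rmD(\nu_i\,\|\,\xi_i)/(2n)}$. By the chain rule, the sum equals $\rmD(\nu\,\|\,\xi)$.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

The potential enters through two properties of the measures $\xi_x$.

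\begin{lem}\label{lem:xi}
Let $X\sim\mu$ and $x,y\in K$.
\begin{enumerate}
\item[i)] The measure $\xi_x$ is the product over $i$ of the conditional laws of $X_i$ given $X_{-i}=x_{-i}$.
\item[ii)] Every Borel set $B\subseteq K$ with $\lambda(B)>0$ satisfies
\[
\log\xi_x(B)-\log\xi_y(B)\le\|\nabla f(x,\cdot\,)-\nabla f(y,\cdot\,)\|+c(y)-c(x).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:xi}, the $i^{\mathrm{th}}$ factor of $\xi_x$ is proportional to $\rme^{f(x^{i\to t})}\lambda_i(\rmd t)$, and this is the conditional law in (i). Also by~\eqref{eq:xi}, the right-hand side in (ii) is a pointwise upper bound for $\log(\rmd\xi_x/\rmd\xi_y)$.
\end{proof}

The idea is easiest to see when $K$ is finite. One can encode $X$ by naming its cell and then using the code for $\xi_Y$, where $Y$ is a fresh sample from that cell. By Lemma~\ref{lem:xi}, the expected length exceeds $\sum_i\rmH(X_i\,|\,X_{-i})$ by less than $\rmH_\mu(\cP)+\delta n$. But no code is shorter on average than $\rmH(X)$, and Han's inequality says that $\rmH(X)$ is at least that sum. Hence the code is nearly optimal, which is (b), and Han's inequality is nearly tight, which is (a).

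\begin{proof}[Proof of Theorem A]
Choose a random cell $C\in\cP$ with the probabilities $\mu(P)$. Given $C$, draw $X$ and $Y$ independently from $\mu_{|C}$. Both $X$ and $Y$ have law $\mu$, and~\eqref{eq:hyp} gives
\[
\Delta:=\E\,\|\nabla f(X,\cdot\,)-\nabla f(Y,\cdot\,)\|<\delta n.
\]
Fix a grid $\cQ$, and let $U$ be its box containing $X$. We claim that
\begin{align}
\rmH(U)-\rmH_\mu(\cP)&\le\rmH(U\,|\,C)\label{eq:1}\\
&\le\E[-\log\xi_Y(U)]\label{eq:2}\\
&\le\E[-\log\xi_X(U)]+\Delta\label{eq:3}\\
&=\textstyle\sum_i\rmH(U_i\,|\,X_{-i})+\Delta\label{eq:4}\\
&\le\textstyle\sum_i\rmH(U_i\,|\,U_{-i})+\Delta\label{eq:5}\\
&\le\rmH(U)+\Delta.\label{eq:6}
\end{align}
All terms are finite, because $U$ takes finitely many values, $\lambda(U)>0$ almost surely, and the densities in~\eqref{eq:xi} are uniformly bounded away from zero. The links are justified as follows.
\begin{itemize}
\item[\eqref{eq:1}] This is $\rmH(U)\le\rmH(C)+\rmH(U\,|\,C)$.
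\item[\eqref{eq:2}] Since $U$ and $Y$ are independent given $C$, the slack here is $\E\,\rmD_\cQ(\mu_{|C}\,\|\,\xi_Y)\ge0$.
\item[\eqref{eq:3}] Apply Lemma~\ref{lem:xi}(ii) with $(x,y,B)=(X,Y,U)$ and take expectations. The bounded terms $c(Y)$ and $c(X)$ cancel, since $X$ and $Y$ have the same law.
\item[\eqref{eq:4}] By Lemma~\ref{lem:xi}(i), $\xi_X(U)$ is the product over $i$ of the conditional probabilities of the observed value $U_i$ given $X_{-i}$. Now use~\eqref{eq:condent}.
\item[\eqref{eq:5}] The tuple $U_{-i}$ is a function of $X_{-i}$.
\item[\eqref{eq:6}] This is Han's inequality~\eqref{eq:Han}. Its slack is the bracket in~\eqref{eq:DTC}.
\end{itemize}

The two ends of the chain differ by $\rmH_\mu(\cP)+\Delta$, so no link has more slack than that. For link~\eqref{eq:6}, the supremum over $\cQ$ gives
\[
\DTC(\mu)\le\rmH_\mu(\cP)+\Delta,
\]
which implies (a). For link~\eqref{eq:2}, note that each density $\rmd\mu_{|P}/\rmd\xi_y$ is bounded. Lemma~\ref{lem:limit} and Fatou's lemma therefore give
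\[
\E\,\rmD(\mu_{|C}\,\|\,\xi_Y)\le\liminf_{k\to\infty}\E\,\rmD_{\cQ^k}(\mu_{|C}\,\|\,\xi_Y)\le\rmH_\mu(\cP)+\Delta,
\]
which implies (b). Finally, (c) follows from (b), because Proposition~\ref{prop:Marton} and Jensen's inequality give
\[
\E\,\dbar(\mu_{|C},\xi_Y)\le\sqrt{\frac{1}{2n}\,\E\,\rmD(\mu_{|C}\,\|\,\xi_Y)}.\qedhere
\]
\end{proof}

\subsection{Comparison with Austin's proof}

The proof in~\cite{Aus19} expands each divergence $\rmD(\mu_{|P}\,\|\,\xi_y)$ into four terms by Gibbs' variational principle (Proposition 2.2 there). It then regroups the averaged terms using a modified chain rule (Lemma 2.1), an identity between two integrals of $\nabla f$ (Lemma 3.1), and an integral formula for $\DTC$ (Lemma 2.4 and Corollary 2.5). That formula is imported from the theory of $\DTC$ for general random variables developed in~\cite{Aus20}. In our notation, the outcome is the identity
\begin{equation}\label{eq:Austin}
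\DTC(\mu)+\E\,\rmD(\mu_{|C}\,\|\,\xi_Y)=\rmH_\mu(\cP)+\E\big[\nabla f(X,X)-\nabla f(Y,X)\big].
\end{equation}

The proof above uses none of those auxiliary results. There are two reasons.

First, we never evaluate the normalizing constant $c(x)$. The variational principle writes it as $\int\nabla f(x,\cdot\,)\,\rmd\xi_x-\rmD(\xi_x\,\|\,\lambda)$, and each of these two terms then needs its own lemma. In~\eqref{eq:3} the constant cancels by symmetry.

Second, Lemma~\ref{lem:xi}(ii) holds for sets, so it survives quantization with no loss. This lets us bound $\DTC(\mu)$ directly from its definition, with the one-sided comparison~\eqref{eq:5} in place of an exact formula. No limit of conditional entropies is ever taken.

When $K$ is finite and $\cQ$ consists of singletons, links~\eqref{eq:1} and~\eqref{eq:5} are equalities, and adding up the remaining slacks recovers~\eqref{eq:Austin}. For general spaces we do not prove that identity, and Theorem A does not require it.

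\end{document}
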